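# Short proofs of the Burklund–Pstrągowski theorems on quivers and the Adams spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burklund and Pstrągowski proved that synthetic spectra based on integral homology embed fully faithfully in a pullback of three simpler categories. We prove this directly from the definition of synthetic spectra, by shifting dimensions twice. We also give short proofs of their description of Adams $E_2$-terms by comodules in quiver representations, and of their Mayer–Vietoris theorem for these comodules.

## 1. Introduction

Fix a prime $p$. Write $\mathbb Z=\mathbb Z_{(p)}$ and $\mathbb F=\mathbb F_p$, both for the rings and for their Eilenberg–Mac Lane spectra. Except in Theorem B and its proof, spectra are $p$-local. We write $\operatorname{map}$ for mapping spectra and $[-,-]$ for homotopy classes.

### The statements

Let $A\in\{\mathbb S,\mathbb Z\}$ and $R\in\{\mathbb Z,\mathbb F\}$. Let $\mathcal C_A^R$ be the ∞-category of compact $A$-modules $P$ such that $R\otimes_AP$ is a finite sum of shifts of $R$ and $\mathbb F$. A map in $\mathcal C_A^R$ is a *covering* if $R\otimes_A-$ makes it a split epimorphism. Let $\mathrm{Syn}_A^R$ be the ∞-category of additive sheaves of spectra on this site.

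The inclusions $\mathcal C_A^{\mathbb Z}\subset\mathcal C_A^{\mathbb F}$ and the functor $\mathbb Z\otimes-$ induce a square of left adjoints

$$
\begin{array}{ccc}
\mathrm{Syn}_{\mathbb S}^{\mathbb Z}&\longrightarrow&\mathrm{Syn}_{\mathbb S}^{\mathbb F}\\
\downarrow&&\downarrow\\
\mathrm{Syn}_{\mathbb Z}^{\mathbb Z}&\longrightarrow&\mathrm{Syn}_{\mathbb Z}^{\mathbb F}.
\end{array}\tag{1}
$$

In [BP] the top row is written $\mathrm{Syn}_{\mathcal P}(\mathrm{Sp})\to\mathrm{Syn}_{\mathbb F_p}(\mathrm{Sp})$, and the bottom row is the same with $\mathrm{Mod}_{\mathbb Z}$ in place of $\mathrm{Sp}$. The main theorem is the following.

**Theorem A** ([BP, Theorem 1.5], as stated in §4.5 there). *The functor*
$$\mathrm{Syn}_{\mathbb S}^{\mathbb Z}\longrightarrow \mathrm{Syn}_{\mathbb S}^{\mathbb F}\times_{\mathrm{Syn}_{\mathbb Z}^{\mathbb F}}\mathrm{Syn}_{\mathbb Z}^{\mathbb Z}$$
*is fully faithful.*

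We also prove the other two theorems in the introduction of [BP].

Let $A\to R$ be any map of $\mathbb E_1$-rings. Let $\mathcal P$ be a full subcategory of compact left $R$-modules closed under finite sums, shifts and retracts. Let $\operatorname{Rep}\mathcal P$ be the category of additive functors $\mathcal P^{op}\to\mathrm{Ab}$. For an $R$-module $M$ and an $A$-module $Y$, put
$$hM=[-,M]_R\in\operatorname{Rep}\mathcal P,\qquad GM=R\otimes_AM,\qquad HY=h(R\otimes_AY).$$
Thus $G$ is a comonad on $R$-modules. A map is *$h$-epic* if $h$ sends it to an epimorphism. Call $A\to R$ *flat* if $G$ preserves $h$-epic maps. The $\mathcal P$-Adams-type condition of [BP] implies flatness (see §4).

**Theorem B** ([BP, Theorem 1.2], in the generality of §2.2 there). *Suppose $A\to R$ is flat.*

1. *There is an exact comonad $Q$ on $\operatorname{Rep}\mathcal P$ with a natural isomorphism $Qh\cong hG$ respecting counits and comultiplications. These data are unique up to unique isomorphism, and $Q$ preserves colimits.*
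2. *$H$ lifts to a homology theory with values in $Q$-comodules, and this lift is adapted. That is, there are enough injective comodules, and each is isomorphic to some $HY$ for which $[X,Y]_A\to\operatorname{Hom}_Q(HX,HY)$ is bijective for all $X$.*
3. *If $R\otimes_AX$ is a sum of objects of $\mathcal P$, then the $R$-based Adams spectral sequence has $E_2^{s,t}(X,Y)\cong\operatorname{Ext}^{s,t}_Q(HX,HY)$ for all $Y$. This applies to $X=A$ when $R\in\mathcal P$.*

Now take the map $\mathbb S\to\mathbb Z$, and let $\mathcal P$ consist of the finite sums of shifts of $\mathbb Z$ and $\mathbb F$. Put $\mathcal A_*=\pi_*(\mathbb F\otimes\mathbb F)$ and $\mathcal A(0)_*=\pi_*(\mathbb F\otimes_{\mathbb Z}\mathbb F)$.

**Theorem C** ([BP, Theorem 1.4]). *The forgetful functors induce a fully faithful functor*
$$D^b(\mathrm{Comod}_Q)\longrightarrow D^b(\mathrm{Comod}_{\mathcal A_*})\times_{D^b(\mathrm{Comod}_{\mathcal A(0)_*})}D^b(\operatorname{Rep}\mathcal P).$$
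*Hence for any two $Q$-comodules there is a long exact sequence*
$$\cdots\to\operatorname{Ext}^s_Q\to\operatorname{Ext}^s_{\mathcal A_*}\oplus\operatorname{Ext}^s_{\mathcal P}\to\operatorname{Ext}^s_{\mathcal A(0)_*}\to\operatorname{Ext}^{s+1}_Q\to\cdots.$$

### Previous work and what is new

All three theorems are due to Burklund and Pstrągowski, and I know of no proofs other than theirs. Their proof of Theorem A builds on the deformation theory of Patchkoria and Pstrągowski [PP]. It has four parts:

- It identifies the corners of (1) with unseparated deformations.
- It develops $(\infty,2)$-functoriality of deformations, to show that (1) is right adjointable.
- It develops a theory of local and colocal objects.
- It reduces to injectives by inverting $\tau$, completing at $\tau$ and passing to the special fibre.

Their proof of Theorem B also goes through [PP].

What is new here is the proofs. Our proof of Theorem A (§§2–3) uses none of those four parts, and does not use quivers, comodules or Theorem B. We consider one functor $T$ on ordinary spectra, the total fibre of the square in question. It is uniformly bounded above and vanishes on $\mathbb F$-modules. Shifting along $M\to M/p$ shows that it vanishes on $\mathbb Z$-modules. Shifting along $Y\to\mathbb Z\otimes Y$ then shows that it vanishes on all spectra.

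The same argument proves Theorem C. Theorem B needs only projective presentations, Brown representability and the classical cobar argument of Adams [Ad, Part III].

From [BP] I keep the reduction to generators and the idea of using the fibre of the action map $\mathbb Z\otimes M\to M$. No result of [BP] or [PP] is assumed. As in [BP], the one computational input is Cartan's theorem [Ca] (see also [Ko]):
$$p\cdot\pi_n(\mathbb Z\otimes\mathbb Z)=0\quad\text{for }n>0.\tag{2}$$

## 2. Shifting dimensions twice

Call a $\mathbb Z$-module $W$ *elementary* if $p\cdot\pi_*W=0$. Every $\mathbb Z$-module is the sum of its shifted homotopy groups. So an elementary $W$ underlies an $\mathbb F$-module, the map $p\colon W\to W$ is null, and $\mathbb Z\otimes W$ is again elementary.

Let $\overline{\mathbb Z}$ be the cofibre of $\mathbb S\to\mathbb Z$. Define an exact endofunctor of $\mathbb Z$-modules by
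$$JM=\operatorname{fib}(\mathbb Z\otimes M\to M).$$
The unit $M\to\mathbb Z\otimes M$ is a section of the action map in spectra. So there are natural equivalences of spectra
$$JM\simeq\overline{\mathbb Z}\otimes M\simeq(\overline{\mathbb Z}\otimes\mathbb Z)\otimes_{\mathbb Z}M.$$
By (2), $\overline{\mathbb Z}\otimes\mathbb Z$ is elementary. Hence **$JM$ is elementary for every $M$**.

A cofibre sequence of spectra is *$R$-split* if it splits after tensoring with $R$.

**Proposition 1.** *Let*
$$
\begin{array}{ccc}
E_{\mathbb S}^{\mathbb Z}&\longrightarrow&E_{\mathbb S}^{\mathbb F}\\
\downarrow&&\downarrow\\
E_{\mathbb Z}^{\mathbb Z}&\longrightarrow&E_{\mathbb Z}^{\mathbb F}
\end{array}
$$
*be a commutative square of additive functors $\mathrm{Sp}\to\mathrm{Sp}$, with total fibre $T$. Assume:*

* **(a)** *$\pi_nT(Y)=0$ for all $n>0$ and all $Y$.*
* **(b)** *Each $E_A^R$ takes $R$-split cofibre sequences to cofibre sequences.*
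* **(c)** *Both horizontal maps are equivalences on elementary modules.*
* **(d)** *On $\mathbb Z$-modules $M$, the cofibre of the left vertical map is naturally $\Phi(JM)$, for some additive functor $\Phi\colon\mathrm{Mod}_{\mathbb Z}\to\mathrm{Sp}$.*

*Then $T=0$.*

*Proof.* Let $M$ be a $\mathbb Z$-module, and consider the cofibre sequence
$$M\to M/p\to\Sigma M,$$
whose boundary map is $\pm p$. It is $\mathbb F$-split, so both functors in the right column preserve it by (b). It also splits after applying $J$, because $JM$ is elementary. So the cofibre of the left column preserves it by (d). Hence $T$ preserves it.

By (c), $T(M/p)=0$. Therefore
$$T(M)\simeq\Omega T(\Sigma M)\simeq\Omega^2T(\Sigma^2M)\simeq\cdots,$$
and (a) forces $T(M)=0$.

Now let $Y$ be any spectrum. The cofibre sequence
$$Y\to\mathbb Z\otimes Y\to\overline{\mathbb Z}\otimes Y$$
is $\mathbb Z$-split, and hence $\mathbb F$-split. So $T$ preserves it by (b). We have just shown that $T(\mathbb Z\otimes Y)=0$. Therefore $T(Y)\simeq\Omega^nT(\overline{\mathbb Z}^{\otimes n}\otimes Y)$ for all $n$, and (a) forces $T(Y)=0$. ∎

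## 3. Proof of Theorem A

### The sites

Each $\mathcal C_A^R$ is closed under tensor products and duals, because $\mathbb F\otimes_{\mathbb Z}\mathbb F\simeq\mathbb F\oplus\Sigma\mathbb F$ and the $\mathbb Z$-linear dual of $\mathbb F$ is $\Sigma^{-1}\mathbb F$. Moreover, in $A$-modules under $A$,
$$R\simeq\operatorname{colim}_kR_k\quad\text{for a sequence of objects }R_k\in\mathcal C_A^R.\tag{3}$$

For $A=\mathbb Z$, take $R_k=R$. For $A=\mathbb S$, take the skeleta of a finite type cell structure on $R$. The integral homology of the $k$-skeleton agrees with that of $R$ below degree $k$, is free in degree $k$, and vanishes above. By (2), the skeleta of $\mathbb Z$ therefore lie in $\mathcal C_{\mathbb S}^{\mathbb Z}$. So do those of $\mathbb F$, whose homology is killed by $p$.

(If one prefers not to localize the sphere, only this step changes. For $R=\mathbb Z_{(p)}$, use skeleta of the integral Eilenberg–Mac Lane spectrum, and multiply the transition maps by integers prime to $p$ so as to invert all other primes.)

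We use three general facts about sheaves of spectra on an additive site.

* **(S1)** An additive presheaf is a sheaf if and only if it takes every fibre sequence $P'\to P\to P''$ whose second map is a covering to a fibre sequence. This is [Ps, Theorem 2.8], applied to $\Omega^\infty$ of each shift. In particular, limits and colimits of additive sheaves of spectra are computed objectwise.
* **(S2)** Sheafification $L$ is exact and preserves additivity [Ps, Corollary 2.7]. It preserves presheaves with values in $\mathrm{Sp}_{<0}$, and it kills a presheaf of abelian groups if each section vanishes on some covering [Lu, §1.3.2].
* **(S3)** For an $A$-module $Y$, put
$$yY=\tau_{\ge0}\operatorname{map}_A(-,Y),\qquad\nu Y=L\,yY.$$
For $P$ in the site and an additive sheaf $X$, the Yoneda lemma gives $\operatorname{map}(\nu P,X)\simeq X(P)$. So the $\nu P$ are compact and generate $\mathrm{Syn}_A^R$ under colimits and shifts.

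Let $u$ be one of the functors between our four sites. Restriction $u_*$ preserves additive sheaves by (S1), and its left adjoint $u^*$ satisfies $u^*\nu P\simeq\nu(uP)$ by (S3). The $u^*$ are the functors in (1). Since sheaves are a localization of presheaves, a colimit-preserving functor is determined by its restriction along $\nu$ to the site. So (1) is the square of [BP], whose functors preserve colimits and commute with $\nu$.

The following properties of $\nu$ are familiar for ordinary synthetic spectra [Ps, §4]. We prove them directly.

**Lemma 2.** *On each site $\mathcal C_A^R$:*

1. *The cofibre of $yY\to\nu Y$ takes values in $\mathrm{Sp}_{<0}$.*
2. *If $Y$ underlies an $R$-module, then $yY\to\nu Y$ is an equivalence.*
3. *$\nu$ preserves cofibre sequences that split after applying $R\otimes_A-$.*

*Proof.* (1) The presheaf $\operatorname{map}_A(-,Y)$ is a sheaf by (S1). So the cofibre in question is the fibre of $B\to LB$, where $B=\tau_{<0}\operatorname{map}_A(-,Y)$. Apply (S2).

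(2) Here $yY=\tau_{\ge0}\operatorname{map}_R(R\otimes_A-,Y)$. This is already a sheaf, because $R\otimes_A-$ splits the sequences in (S1).

(3) Let $Y'\to Y\to Y''$ have boundary map $\partial$, with $R\otimes_A\partial=0$. The cofibre of $yY/yY'\to yY''$ is the presheaf of abelian groups $\operatorname{coker}([-,Y]_A\to[-,Y'']_A)$. By (S2), it suffices to show that for each $f\colon P\to Y''$ with $P$ in the site, $\partial f$ vanishes on a covering of $P$.

The composite $P\xrightarrow{\partial f}\Sigma Y'\to R\otimes_A\Sigma Y'$ is null. By compactness and the presentation $R\simeq\operatorname{colim}R_k$, it is already null in some $R_k\otimes_A\Sigma Y'$. By duality, $\partial f$ vanishes after precomposition with $R_k^\vee\otimes_AP\to P$. This map is a covering, because $R\to R\otimes_AR_k$ has the retraction $R\otimes_AR_k\to R\otimes_AR\to R$. ∎

### The proof

Fix $P\in\mathcal C_{\mathbb S}^{\mathbb Z}$. For a spectrum $Y$, define
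$$E_A^R(Y)=\nu(A\otimes Y)(A\otimes P),$$
where $\nu$ is formed on $\mathcal C_A^R$.

These functors form a commutative square. Indeed, for each functor $u$ between the sites and each module $Y$ over the source ring, the map $yY\to u_*y(uY)\to u_*\nu(uY)$ has a sheaf as its target. So it extends over $\nu Y$, uniquely up to contractible choice. By uniqueness, the extensions are natural in $Y$ and compatible with composition of the functors $u$.

When $Y$ lies in the site, this extension is the unit $\nu Y\to u_*u^*\nu Y$. So for $Y\in\mathcal C_{\mathbb S}^{\mathbb Z}$, our square is the square of mapping spectra from $\nu P$ to $\nu Y$ induced by (1).

By construction, our square receives a map from the square of unsheafified values
$$
\begin{array}{ccc}
\tau_{\ge0}\operatorname{map}(P,Y)&=&\tau_{\ge0}\operatorname{map}(P,Y)\\
\downarrow&&\downarrow\\
\tau_{\ge0}\operatorname{map}(P,\mathbb Z\otimes Y)&=&\tau_{\ge0}\operatorname{map}(P,\mathbb Z\otimes Y).
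\end{array}\tag{4}
$$
We check the hypotheses of Proposition 1.

* **(a)** Square (4) has zero total fibre. By Lemma 2(1), $T(Y)$ is therefore the total fibre of a square in $\mathrm{Sp}_{<0}$.
* **(b)** This is Lemma 2(3), since $R\otimes_A(A\otimes Y)=R\otimes Y$.
* **(c)** If $Y$ is elementary, so is $\mathbb Z\otimes Y$. By Lemma 2(2), our square is then (4).
* **(d)** For a $\mathbb Z$-module $M$, Lemma 2(2) identifies the left column with that of (4). The unit $M\to\mathbb Z\otimes M$ is split with cofibre $JM$. So the cofibre of the column is $\tau_{\ge0}\operatorname{map}(P,JM)$.

Thus $T=0$.

For $X,X'\in\mathrm{Syn}_{\mathbb S}^{\mathbb Z}$, let $\Theta(X,X')$ be the total fibre of the square of mapping spectra induced by (1). We have shown that $\Theta(\nu P,\nu Y)=0$ for all $P,Y\in\mathcal C_{\mathbb S}^{\mathbb Z}$. The functor $\Theta(\nu P,-)$ preserves colimits, because the $u^*$ and the evaluation functors do. So it vanishes, by (S3). The functor $\Theta(-,X')$ takes colimits to limits, so it vanishes too.

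Mapping spectra in a pullback of stable ∞-categories are the pullbacks of the mapping spectra. So $\Theta=0$ is the assertion of Theorem A. ∎

## 4. Proof of Theorem B

This section is independent of §§2–3.

We first recall why Adams type implies flatness. The Adams-type condition says that the $R$-linear dual of each $S\in\mathcal P$ is, as a right $A$-module, a filtered colimit of duals of compact $A$-modules $S_\alpha$ with $R\otimes_AS_\alpha\in\mathcal P$. Then, naturally in $M$,
$$(hGM)(S)=\pi_0(S^\vee\otimes_AM)=\operatorname{colim}_\alpha\,(hM)(R\otimes_AS_\alpha).$$
So $G$ preserves $h$-epic maps.

Call an $R$-module *free* if it is a sum of objects of $\mathcal P$. By compactness and the Yoneda lemma, for free $F$ the object $hF$ is projective and
$$[F,M]_R=\operatorname{Hom}_{\mathcal P}(hF,hM).$$
Every representation is a quotient of some such $hF$, so every module receives an $h$-epic map from a free one. Taking cokernels of presentations gives the usual extension principle:

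> **(E)** Additive functors from the homotopy category of free modules to an abelian category extend uniquely to right exact functors on $\operatorname{Rep}\mathcal P$. Natural transformations extend uniquely as well.

**Part 1.** Let $Q$ be the right exact extension of $hG$. Both $h$ and $hG$ are homological, and both take $h$-epic maps to epimorphisms, by flatness. Hence:

> **(∗)** If $F\to\operatorname{fib}(M\to M')$ is $h$-epic, then both $h$ and $hG$ make $F\to M\to M'$ exact in the middle.

Given $M$, choose $h$-epic maps $F_0\to M$ and $F_1\to\operatorname{fib}(F_0\to M)$ from free modules. By (∗),
$$QhM=\operatorname{coker}(hGF_1\to hGF_0)=hGM.$$
This is natural in $M$, since any map $M\to M'$ lifts to a map $F_0\to F_0'$.

Given a representation $N$, choose a presentation $hF_1\to hF_0\to N\to0$ and an $h$-epic map $F_2\to\operatorname{fib}(F_1\to F_0)$, with all $F_i$ free. By (∗), the sequence $hF_2\to hF_1\to hF_0$ begins a projective resolution of $N$, and it stays exact after applying $Q$. So the first left derived functor of $Q$ vanishes, and $Q$ is exact. It preserves sums because $hG$ does, so it preserves colimits.

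We now have $Q^nh\cong hG^n$. By (E), the counit and comultiplication of $G$ extend to $\epsilon\colon Q\to\mathrm{id}$ and $\delta\colon Q\to Q^2$. These agree with the maps induced from $G$ on every $hM$, because $QhF_0\to QhM$ is an epimorphism when $F_0\to M$ is $h$-epic. So the comonad identities hold on each $hF$, and hence everywhere. Every step was forced by (E), which proves uniqueness. Likewise, (E) shows that the comonad $Q$ commutes with shifts.

**Part 2.** Since $R\otimes_AY$ is a $G$-comodule, $HY$ is a $Q$-comodule. For an $R$-module $M$, the comodule $HM=QhM$ is cofree.

Since $Q$ is exact, comodules form an abelian category, and the forgetful and cofree functors are an adjoint pair of exact functors. So $H$ is a homology theory, and for a comodule $N$ the counit gives
$$\operatorname{RHom}_Q(N,HM)\simeq\operatorname{RHom}_{\mathcal P}(N,hM).\tag{5}$$
The two adjunctions also identify the maps
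$$[X,M]_A\xrightarrow{H}\operatorname{Hom}_Q(HX,HM)\quad\text{and}\quad[R\otimes_AX,M]_R\xrightarrow{h}\operatorname{Hom}_{\mathcal P}(HX,hM).\tag{6}$$

Let $I$ be an injective representation. By Brown representability, $\operatorname{Hom}_{\mathcal P}(h-,I)$ is represented by an $R$-module $M$. Evaluating on $\mathcal P$ shows that the universal map $hM\to I$ is an isomorphism. So $HM=QI$ is an injective comodule, and the maps (6) are bijective for all $X$.

Every comodule $N$ embeds in such an object, by $N\to QN\to QI$. If $N$ is injective, it is therefore the image of an idempotent of $HM$. By (6) with $X=M$, this lifts to an idempotent in $[M,M]_A$. The corresponding summand of $M$ is the required $Y$.

**Part 3.** Put $C^s=R^{\otimes_A(s+1)}\otimes_AY$. By definition, $E_2^{*,t}(X,Y)$ is the cohomology of $[\Sigma^tX,C^\bullet]_A$. The augmented cosimplicial object $Y\to C^\bullet$ splits after applying $R\otimes_A-$. So $HC^\bullet$ is a resolution of $HY$.

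Each $C^s$ is an $R$-module, and $R\otimes_A\Sigma^tX$ is free. By (5) and (6), $\operatorname{Ext}^n_Q(H\Sigma^tX,HC^s)$ vanishes for $n>0$ and equals $[\Sigma^tX,C^s]_A$ for $n=0$. So the complex $[\Sigma^tX,C^\bullet]_A$ also computes $\operatorname{Ext}_Q^*(H\Sigma^tX,HY)=\operatorname{Ext}_Q^{*,t}(HX,HY)$. ∎

## 5. Proof of Theorem C

The skeleta used in §3 show that $\mathbb S\to\mathbb Z$ is $\mathcal P$-Adams-type, so Theorem B applies.

### The forgetful functors

For a representation $N$, put $(qN)_n=N(\Sigma^{n-1}\mathbb F)$. The Bockstein makes $qN$ an $\mathcal A(0)_*$-comodule. The functor $q$ is exact, and
$$qhM=\pi_*(\mathbb F\otimes_{\mathbb Z}M),\qquad qHY=H_*(Y;\mathbb F).$$

By (E), the natural $\mathcal A_*$-coaction on $qQhM=H_*(M;\mathbb F)$ extends to a natural coaction on $qQN$, refining the Bockstein. A comodule $(N,\psi)$ is the equalizer of $Q\psi,\delta\colon QN\rightrightarrows Q^2N$. The functor $q$ makes both maps $\mathcal A_*$-colinear. For $Q\psi$ this is naturality. For $\delta$ it suffices to take $N=hM$, where $\delta$ is induced by the map of spectra $M\to\mathbb Z\otimes M$.

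So $qN$ is an $\mathcal A_*$-subcomodule of $qQN$, and for $N=HY$ it has the usual coaction. This gives the square of exact functors in Theorem C:
$$
\begin{array}{ccc}
\mathrm{Comod}_Q&\xrightarrow{\ q\ }&\mathrm{Comod}_{\mathcal A_*}\\
\downarrow&&\downarrow\\
\operatorname{Rep}\mathcal P&\xrightarrow{\ q\ }&\mathrm{Comod}_{\mathcal A(0)_*}.
\end{array}
$$

### The proof

Fix a $Q$-comodule $N$. For a second comodule $N'$, let $\Theta(N')$ be the total fibre of
$$
\begin{array}{ccc}
\operatorname{RHom}_Q(N,N')&\longrightarrow&\operatorname{RHom}_{\mathcal A_*}(qN,qN')\\
\downarrow&&\downarrow\\
\operatorname{RHom}_{\mathcal P}(N,N')&\longrightarrow&\operatorname{RHom}_{\mathcal A(0)_*}(qN,qN').
\end{array}
$$
We apply Proposition 1 to this square with $N'=HY$.

**(a)** Negative Ext groups vanish.

**(b)** The functor $H$ takes $\mathbb Z$-split cofibre sequences to short exact sequences. The functor $qH$ does the same for $\mathbb F$-split ones.

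**(c)** Let $W$ be an $\mathbb F$-module. Applying $q$ and then the action map $qhW\to\pi_*W$ gives a bijection
$$\operatorname{Hom}_{\mathcal P}(K,hW)\cong\operatorname{Hom}_{\mathbb F}(qK,\pi_*W)$$
for every representation $K$. Indeed, for $K=hF$ with $F$ free this is extension of scalars, and both sides take cokernels to kernels.

It follows that $hW$ and $HW=QhW$ are injective. The comodules $qhW=\mathcal A(0)_*\otimes\pi_*W$ and $qHW=\mathcal A_*\otimes\pi_*W$ are cofree, so they are injective too. For each of these four objects, the action map identifies maps into it from $N$ (or $qN$) with $\operatorname{Hom}_{\mathbb F}(qN,\pi_*W)$.

Hence $q$ induces equivalences on $\operatorname{RHom}_Q(N,HW)$ and on $\operatorname{RHom}_{\mathcal P}(N,hW)$. The first is the top row. The second, with the elementary module $\mathbb Z\otimes W$ in place of $W$, is the bottom row.

**(d)** Put $\Phi=\operatorname{RHom}_{\mathcal P}(N,h-)$. The action map $\mathbb Z\otimes M\to M$ has a section in spectra. So it is surjective on homotopy and on mod $p$ homotopy, which means that it is $h$-epic. We get a fibre sequence
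$$\Phi(JM)\to\Phi(\mathbb Z\otimes M)\to\Phi(M).$$
The left vertical map of our square is $\operatorname{RHom}_Q(N,HM)\to\Phi(\mathbb Z\otimes M)$. By (5), its composite to $\Phi(M)$ is an equivalence. So its cofibre is naturally $\Phi(JM)$.

Proposition 1 now gives $\Theta(HY)=0$ for all $Y$. By Theorem B(2), $\Theta$ vanishes on injective comodules. Embedding any $N'$ in an injective, with quotient $N''$, gives $\Theta(N')\simeq\Omega\Theta(N'')$. No value of $\Theta$ has homotopy in positive degrees, so iterating gives $\Theta(N')=0$.

Thus the functor in Theorem C is an equivalence on mapping spectra between comodules. Comodules generate $D^b(\mathrm{Comod}_Q)$ under shifts and cofibres, so the functor is fully faithful. The long exact sequence is the homotopy sequence of the cartesian square above. ∎
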